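\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[dvipsnames]{xcolor}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black,hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proofofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{\bf A logarithmic bound for partitions of graphs\\ quasi-isometric to graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

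\setlength{\parindent}{0pt}
\setlength{\parskip}{8pt}

\begin{abstract}
Distel [arXiv:2512.21946] proved that every graph $c$-quasi-isometric to a graph of treewidth at most $k$ has a partition whose quotient has treewidth at most $k$ and whose parts have weak diameter $O(c^2k)$. We reduce the weak diameter to $O(c^2\log k)$, with no increase in the treewidth. The same holds for pathwidth. We also show that weak diameter of order $c^2$ is necessary, whatever bound is imposed on the treewidth of the quotient, so our result is optimal up to the logarithmic factor. For pathwidth, we attain the optimal order $c^2$ with a quotient of pathwidth at most $4k+3$.
\end{abstract}

\section{Introduction}

Let $G$ be a graph and $T$ a tree. A \defn{$T$-decomposition} of $G$ assigns a \defn{bag} $J_t\subseteq V(G)$ to each node $t$ of $T$, so that both ends of every edge lie in a common bag, and the nodes whose bags contain any given vertex form a nonempty subtree. Its \defn{width} is $\max_t|J_t|-1$. Minimising the width over all trees $T$ gives the \defn{treewidth} of $G$, and minimising over paths gives the \defn{pathwidth}.

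We are interested in graphs that have small treewidth when viewed from far away. For a real number $c\geq1$, a \defn{$c$-quasi-isometry} from $G$ to a graph $H$ is a map $\phi:V(G)\to V(H)$ such that every vertex of $H$ is within distance $c$ of the image of $\phi$, and all $u,v\in V(G)$ satisfy
\[
\dist_G(u,v)\leq c\dist_H(\phi(u),\phi(v))+c
\quad\text{and}\quad
\dist_H(\phi(u),\phi(v))\leq c\dist_G(u,v)+c.
\]
If there is such a map, then $G$ is \defn{$c$-quasi-isometric} to $H$. The \defn{weak diameter} of a set $S\subseteq V(G)$ is the largest value of $\dist_G(u,v)$ with $u,v\in S$.

Nguyen, Scott and Seymour~\cite{NSS} and Hickingbotham~\cite{Hick} showed that, up to a change of constants, a graph is quasi-isometric to a graph of bounded treewidth exactly when it has a tree-decomposition whose bags are unions of boundedly many sets of bounded weak diameter. Distel~\cite{Distel} found a second characterisation, in terms of partitions. A partition $\mathcal P$ of $V(G)$ is \defn{proper} if it has no empty part. Its \defn{quotient} $G/\mathcal P$ has the parts as vertices, two of them being adjacent when an edge of $G$ joins them. A proper partition into parts of weak diameter at most $d$ yields a $(d+1)$-quasi-isometry from $G$ to $G/\mathcal P$. The substance of the characterisation is the following converse.

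\begin{theorem}[{\cite[Theorems 2 and 3]{Distel}}]
\label{old}
If $G$ is $c$-quasi-isometric to a graph of treewidth at most $k$, then $G$ has a proper partition into parts of weak diameter at most $4(k+1)c^2+c$ whose quotient has treewidth at most $k$. The same holds with pathwidth in place of treewidth.
\end{theorem}

Our main result improves the dependence on $k$ exponentially, while keeping the exact bound on the width.

\begin{theorem}
\label{twMain}
Let $c\geq1$ and $k\in\mathbb N$. Every graph $G$ that is $c$-quasi-isometric to a graph of treewidth at most $k$ has a proper partition $\mathcal P$ such that $G/\mathcal P$ has treewidth at most $k$ and every part has weak diameter in $G$ at most
\[
800\lceil\log_2(k+1)\rceil c^2+c.
\]
The same holds with pathwidth in place of treewidth.
\end{theorem}

We have not optimised the constant. As stated, the bound is smaller than that of Theorem~\ref{old} for $k\geq2400$.

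The factor $c^2$ cannot be improved, even for graphs quasi-isometric to trees, and even if the quotient may have much larger treewidth.

\begin{proposition}
\label{lower}
For all integers $c,w\geq1$, there is a graph $G$, $c$-quasi-isometric to a tree of pathwidth at most $2$, such that every partition of $G$ whose quotient has treewidth at most $w$ has a part of weak diameter at least $2c^2$.
\end{proposition}

For pathwidth, this lower bound can be matched up to a constant factor if the width may grow by a constant factor.

\begin{theorem}
\label{pwConstant}
Let $c\geq1$ and $k\in\mathbb N$. Every graph $G$ that is $c$-quasi-isometric to a graph of pathwidth at most $k$ has a proper partition into parts of weak diameter at most $8c^2+c$ whose quotient has pathwidth at most $4k+3$.
\end{theorem}

The ideal statement would be Theorem~\ref{twMain} with weak diameter $O(c^2)$, independent of $k$. We have neither a proof of this nor a counterexample, for treewidth or for pathwidth.

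Related partitions have been studied in the context of sparse covers. Filtser et al.~\cite{FFI} showed that graphs of treewidth $k$ have, for each $r$, a partition into parts of weak diameter $O(r)$ such that every ball of radius $r$ meets $k^{O(1)}$ parts; see also Bourneuf and Pilipczuk~\cite{BP}. Filtser~\cite{Filtser} obtained $O(k)$ parts for graphs of pathwidth $k$. These results allow the number of nearby parts to exceed $k+1$, whereas the difficulty in Theorem~\ref{twMain} is that a bag has no room for extra parts.

Like Theorem~\ref{old}, our upper bounds come from results about `compressing' partitions of graphs of bounded treewidth or pathwidth. This notion, and the reduction to it, are due to Distel~\cite{Distel}. Section~\ref{SecCompressing} recalls them, and proves Proposition~\ref{lower} and Theorem~\ref{pwConstant}. Sections~\ref{SecExplanation} and~\ref{SecProof} contain the new construction behind Theorem~\ref{twMain}.

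\section{Preliminaries}

Graphs are finite and simple, and $\mathbb N=\{0,1,\dots\}$. For integers $p,q$, we write $[p,q]$ for the set of integers $t$ with $p\leq t\leq q$, and use $(p,q]$, $[p,q)$ and $(p,q)$ similarly. The set of vertices of a graph $H$ within distance $\ell$ of $v$ is denoted by $N_H^\ell(v)$.

In a rooted tree, each node counts as its own ancestor and its own descendant. The deepest common ancestor of $t$ and $t'$ is denoted by $t\wedge t'$.

Let $(T_x:x\in X)$ be a family of nonempty subtrees of a tree $T$. Its \defn{intersection graph} has vertex set $X$, with distinct $x,y$ adjacent when $T_x$ and $T_y$ share a node. The sets $\{x:t\in V(T_x)\}$ form a $T$-decomposition of this graph.

For graphs $A$ and $H$, an \defn{$A$-indexed partition} of $H$ is a family $(P_x:x\in V(A))$ of pairwise disjoint, possibly empty, sets with union $V(H)$.

\section{Compressing Partitions}
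\label{SecCompressing}

Following~\cite{Distel}, an $A$-indexed partition $(P_x:x\in V(A))$ of $H$ is \defn{$\ell$-compressing} if distinct $x,y$ are adjacent in $A$ whenever some vertex of $P_x$ is within distance $\ell$ of some vertex of $P_y$. Such partitions can be pulled back along quasi-isometries. The next lemma is essentially \cite[Lemma~6]{Distel}.

\begin{lemma}
\label{pullback}
Suppose that $G$ is $c$-quasi-isometric to $H$, and that $H$ has a $2c$-compressing $A$-indexed partition into parts of weak diameter at most $D$. Then $G$ has a proper partition into parts of weak diameter at most $cD+c$ whose quotient is isomorphic to a subgraph of $A$.
\end{lemma}

\begin{proof}
Take the nonempty preimages of the parts under the quasi-isometry. Two vertices in the same preimage are at distance at most $cD+c$. The ends of an edge of $G$ have images at distance at most $2c$, which therefore lie in parts with equal or adjacent indices.
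\end{proof}

Distel~\cite[Theorem~7]{Distel} constructed $\ell$-compressing partitions of weak diameter at most $2(k+1)\ell$ that preserve treewidth $k$. We prove the following.

\begin{theorem}
\label{compressing}
Let $k\in\mathbb N$ and $\ell\geq0$. For every graph $H$ of treewidth at most $k$, there is a graph $A$ of treewidth at most $k$ and an $\ell$-compressing $A$-indexed partition of $H$ into parts of weak diameter at most $400\lceil\log_2(k+1)\rceil\ell$. The same holds with pathwidth in place of treewidth.
\end{theorem}

Theorem~\ref{twMain} follows from Theorem~\ref{compressing}, with $\ell=2c$, and Lemma~\ref{pullback}. In the same way, Theorem~\ref{pwConstant} follows from the next proposition. Its proof reduces the width in stages, a method familiar from the construction of sparse covers~\cite{Filtser,FFI}.

\begin{proposition}
\label{pwCompressing}
Let $k\in\mathbb N$ and $\ell\geq0$. For every graph $H$ of pathwidth at most $k$, there is a graph $A$ of pathwidth at most $4k+3$ and an $\ell$-compressing $A$-indexed partition of $H$ into parts of weak diameter at most $4\ell$.
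\end{proposition}

\begin{proof}
Let $(J_1,\dots,J_n)$ be a path-decomposition of width at most $k$. For a connected set of vertices $Z$, let $I(Z)$ be the interval of indices whose bags meet $Z$. Call a path \defn{short} if its length is at most $2\ell$.

Set $H_1:=H$. Given $H_i$, we choose indices $f_1<f_2<\cdots$ and short paths $Q_1,Q_2,\dots$ in $H_i$, the \defn{level-$i$} paths. Let $f_a$ be the least index whose bag meets $H_i$ and, if $a>1$, that exceeds $\max I(Q_{a-1})$. Subject to $f_a\in I(Q_a)$, choose $Q_a$ to maximise $\max I(Q_a)$. Stop when $f_a$ does not exist, and delete the vertices of all these paths to obtain $H_{i+1}$. Every bag that meets $H_i$ loses a vertex, so $H_{k+2}$ is empty. Moreover, the interval of a short path in $H_i$ contains at most one of the indices $f_a$. Interpret $f_a$ as $-\infty$ for $a\leq0$ and as $+\infty$ beyond the last index chosen.

Associate with $Q_a$ the interval $I^*(Q_a):=(f_{a-2},f_{a+2})\cap[1,n]$. Each index lies in at most four such intervals from each level. So the intersection graph $A$ of all these intervals has pathwidth at most $4(k+1)-1$.

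For $v\in V(H)$, let $i$ be least such that $N_H^\ell(v)$ meets a level-$i$ path $Q_a$, and put $v$ in the part indexed by one such path. Each part has weak diameter at most $4\ell$. Since $N_H^\ell(v)\subseteq V(H_i)$, any two vertices of $N_H^\ell(v)$ are joined by a short path in $H_i$. Hence $I(N_H^\ell(v))$ contains at most one of the indices $f_b$. It also meets $I(Q_a)\subseteq(f_{a-1},f_{a+1})$, so it is contained in $I^*(Q_a)$. If $\dist_H(u,v)\leq\ell$, then $N_H^\ell(u)$ and $N_H^\ell(v)$ intersect, and hence so do the intervals indexing the parts of $u$ and $v$. Thus the partition is $\ell$-compressing.
\end{proof}

Passing through $H$ costs one factor of $c$ in each direction. The following example shows that both factors are needed.

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $\Gamma$ be the $N\times N$ grid, where $N:=4c^4(w+1)$; it has treewidth $N$. Construct $G$ by adding a vertex $r$ and joining it to each vertex of $\Gamma$ by a new path of length $c^2$, called a leg. Let $H$ be the star with $N^2$ legs, each subdivided to have length $c$. This is a tree of pathwidth at most $2$. Let $\phi$ send $r$ to the central vertex of $H$, and send the $i$-th vertex along each leg of $G$ to the $\lceil i/c\rceil$-th vertex along the corresponding leg of $H$.

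The map $\phi$ is onto. Walking along legs shows that $\dist_G(u,v)\leq c\dist_H(\phi(u),\phi(v))+c$. For distinct $u,v$, we have $\dist_H(\phi(u),\phi(v))\leq2c\leq c\dist_G(u,v)+c$. So $\phi$ is a $c$-quasi-isometry.

Suppose that $\mathcal P$ is a partition of $G$ into parts of weak diameter less than $2c^2$, and that $G/\mathcal P$ has treewidth at most $w$. A path between two vertices of $\Gamma$ that leaves $\Gamma$ has length at least $2c^2$. Hence the vertices of $\Gamma$ in any one part lie in a $2c^2\times2c^2$ subgrid. In a tree-decomposition of $G/\mathcal P$ of width at most $w$, replace each part by its vertices in $\Gamma$. This gives a tree-decomposition of $\Gamma$ with bags of size at most $4c^4(w+1)=N$, a contradiction.
\end{proof}

It remains to prove Theorem~\ref{compressing}.

\section{Proof Explanation}
\label{SecExplanation}

As in~\cite{Distel}, we work down a rooted tree-decomposition of $H$ and maintain at most $k+1$ `centres' at each node. Each centre is located at a vertex of $H$, is alive on a subtree, and indexes a part lying near its location. In~\cite{Distel}, the region allotted to a centre grows by $\ell$ whenever an older centre is discarded. This can happen $k$ times, which is the source of the linear bound.

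We separate the choice of the centres from the choice of the parts. Think of the nodes on a path from the root as successive moments in time. A short path in $H$ that crosses many bags then looks like a slowly moving point. Suppose that we can always cover the lifetime of such a point by the lifetimes of a few nearby centres. Lemma~\ref{assign} shows that this alone produces a compressing partition, whose weak diameter depends only on the meanings of `few' and `nearby'.

Choosing the centres becomes a game. In each round we are shown a set of vertices, and must serve each one by a nearby centre. A centre that serves no vertex is lost for good. A moving point is charged a fixed amount $\mu$ for each centre needed to cover its lifetime, and is refunded the distance it travels. We keep the net charge bounded by ensuring that a heavily charged point is close to the centre serving it.

The main step, Lemma~\ref{doubling}, doubles the number of centres that a strategy can handle while increasing its radius by only $9\mu$. We run two copies of the strategy, called lower and upper. The upper copy is used only while the lower copy is full. The danger is that one point is charged by both copies, which would double the radius. Two devices prevent this.

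First, the existing centres are surrounded by a margin that the upper copy may not enter. A point charged by the lower copy must cross this margin to reach the upper copy, and the distance travelled cancels its charge.

Second, as soon as the lower copy has room again, we `freeze' the centres of the upper copy and start a new upper copy. A frozen centre keeps serving a ball around it, so a point charged by the upper copy must again travel far to escape. The old margin is excluded from this ball. A point can therefore escape cheaply into the old margin, but then it is close to a centre that was alive for the whole life of the upper copy. That one centre replaces all the upper centres for which the point was charged.

After $\lceil\log_2(k+1)\rceil$ doublings, the strategy can handle every bag.

\section{Proof}
\label{SecProof}

Throughout this section, $H$ is a connected graph and $\dist$ denotes $\dist_H$. A \defn{centre} is an object equipped with a vertex of $H$, its \defn{location}. Distances to a centre are measured to its location. Different centres may have the same location.

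We first show how to obtain the parts from the centres. The argument is modelled on the usual formula for extending a Lipschitz function by taking a minimum over all constraints.

\begin{lemma}
\label{assign}
Let $m\in\mathbb N$ and $\ell,D\geq0$. Let $(T_x:x\in X)$ be subtrees of a rooted tree $T$, indexed by a set $X$ of centres, and let $(t_v:v\in V(H))$ be nodes of $T$. Suppose that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for each $v\in V(H)$, some $x\in X$ with $\dist(v,x)\leq D$ has $t_v\in V(T_x)$, and
\item for all $u,w\in V(H)$ with $\dist(u,w)\leq(m+1)\ell$, the edges of the path from $t_u\wedge t_w$ to $t_w$ are covered by at most $m$ subtrees $T_x$ with $\dist(u,x)\leq D$.
\end{enumerate}
Then there is a map $\pi:V(H)\to X$ such that $\dist(v,\pi(v))\leq D+(m+1)\ell$ for every $v$, and $T_{\pi(v)}$ meets $T_{\pi(w)}$ whenever $\dist(v,w)\leq\ell$.
\end{lemma}

\begin{proof}
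For $u\in V(H)$, let $S_0(u)$ be the path from the root to $t_u$. Let $S_{i+1}(u)$ be the union of $S_i(u)$ and all subtrees $T_x$ that meet $S_i(u)$ and satisfy $\dist(u,x)\leq D$. Each $S_i(u)$ is a subtree containing the root. Until the path in (b) has been absorbed, each step absorbs at least one more of the subtrees covering it. Hence
\begin{equation}
\label{reach}
t_w\in V(S_m(u))\qquad\text{whenever }\dist(u,w)\leq(m+1)\ell.
\end{equation}

Say that a pair $(u,i)$ with $i\in[0,m]$ \defn{constrains} $v$ if $\dist(u,v)\leq(i+1)\ell$. The intersection of the trees $S_i(u)$, over all pairs constraining $v$, contains the root and is contained in $S_0(v)$. So it is a path starting at the root. Let $\theta(v)$ be its deepest node. If $\dist(v,w)\leq\ell$, then $(w,0)$ constrains both $v$ and $w$. Thus $\theta(v)$ and $\theta(w)$ are ancestors of $t_w$, and one of them is an ancestor of the other.

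\begin{claim}
\label{claimBridge}
If $\dist(v,w)\leq\ell$ and $\theta(w)$ is an ancestor of $\theta(v)$, then some $T_x$ with $\dist(v,x)\leq D+(m+1)\ell$ contains both $\theta(w)$ and $\theta(v)$.
\end{claim}

\begin{proofofclaim}
If $\theta(w)=t_w$, then $\theta(v)=t_w$ as well, and we apply (a) to $w$. Otherwise, let $t$ be the child of $\theta(w)$ on the path to $t_w$. Some pair $(u,i)$ constraining $w$ has $t\notin V(S_i(u))$. By~\eqref{reach}, $t\in V(S_m(u))$. So, increasing $i$ if necessary, we may assume that $i<m$ and $t\in V(S_{i+1}(u))$. The pair $(u,i+1)$ constrains $v$, so $\theta(v)\in V(S_{i+1}(u))$.

Let $t^*$ be the deeper of $t$ and $\theta(v)$. Then $t^*$ lies in $S_{i+1}(u)$ and is a descendant of $t$, while $S_i(u)$ contains no descendant of $t$. Hence some $T_x$ with $\dist(u,x)\leq D$ contains $t^*$ and meets $S_i(u)$. It must contain the path from $\theta(w)$ to $t^*$, which includes $\theta(v)$. Finally, $\dist(v,x)\leq(i+2)\ell+D\leq D+(m+1)\ell$.
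\end{proofofclaim}

For each $v$, choose $w\in N_H^\ell(v)$ with $\theta(w)$ closest to the root, and let $\pi(v)$ be the centre given by Claim~\ref{claimBridge}. Then $T_{\pi(v)}$ contains every node $\theta(w')$, with $w'\in N_H^\ell(v)$, that is an ancestor of $\theta(v)$. If $\dist(v,w')\leq\ell$, then by symmetry we may assume that $\theta(w')$ is an ancestor of $\theta(v)$. It therefore lies in both $T_{\pi(v)}$ and $T_{\pi(w')}$.
\end{proof}

We now define the game. Fix a real number $\mu>0$. For an integer $n\geq1$ and a real number $R\geq0$, the \defn{$(n,R)$-game} is played in rounds $1,2,\dots$. In round $t$, an opponent presents a set $W_t\subseteq V(H)$ and declares the round \defn{active} or \defn{passive}. We respond with a map $h_t$ from a subset of $W_t$ to centres. The vertices in its domain are \defn{served}. Write $X_t$ for the image of $h_t$, with $X_0:=\emptyset$. The rules are as follows.
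\begin{enumerate}[label=(R\arabic*)]
\item The opponent may declare round $t$ active only if $|X_{t-1}|<n$.
\item Each centre in $X_t$ either belongs to $X_{t-1}$ or is newly created in round $t$. Centres are created only in active rounds.
\item Every served vertex $z$ satisfies $\dist(z,h_t(z))\leq R$. In an active round, every vertex of $W_t$ is served.
\end{enumerate}
By (R2), the rounds $t$ for which a given centre lies in $X_t$ form an interval, starting with its creation. For $z\in W_t$, put $\rho_t(z):=\dist(z,h_t(z))$ if $z$ is served, and $\rho_t(z):=R$ otherwise.

A \defn{trace} is a sequence $L=(z_a,\dots,z_b)$ with $z_t\in W_t$ for each $t\in[a,b]$. Its \defn{length} $\len(L)$ is the sum of $\dist(z_{t-1},z_t)$ over $t\in(a,b]$. An interval $[p,q]\subseteq[a,b]$ is \defn{good} for $L$ if
\begin{itemize}
\item no round in $(p,q]$ is active, or
\item some centre in $X_p\cap X_q$ is within distance $R$ of some vertex of $L$.
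\end{itemize}
In the second condition, the vertex of $L$ may come from any round in $[a,b]$. So an interval that is good for a consecutive subsequence of $L$ is good for $L$. Let $\kappa(L)$ be the least number of good intervals that partition $[a,b]$; this exists because single rounds are good. The \defn{excess} of $L$ is
\[
e(L):=\mu\,\kappa(L)-\len(L).
\]
An \defn{$(n,R)$-strategy} is a deterministic way of responding that obeys the rules and ensures that every trace $L=(z_a,\dots,z_b)$ satisfies
\begin{equation}
\label{goal}
e(L)\leq\mu+R-\rho_b(z_b).
\end{equation}
In particular, a trace ending at an unserved vertex has excess at most $\mu$. In the strategies below, ties are broken by any fixed rule.

\begin{lemma}
\label{base}
There is a $(1,\mu)$-strategy.
\end{lemma}

\begin{proof}
In an active round, serve each $z\in W_t$ by a new centre located at $z$. In a passive round, serve $z$ by a nearest centre in $X_{t-1}$ if there is one within distance $\mu$, and otherwise leave $z$ unserved. Along any trace, each passive round $t$ satisfies $\rho_t(z_t)\leq\rho_{t-1}(z_{t-1})+\dist(z_{t-1},z_t)$.

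We prove~\eqref{goal} by induction on $b-a$. If no round in $(a,b]$ is active, then $e(L)\leq\mu$, which suffices. Otherwise, let $p$ be the last active round in $(a,b]$. By (R1), $z_{p-1}$ is unserved in round $p-1$, so $(z_a,\dots,z_{p-1})$ has excess at most $\mu$. The interval $[p,b]$ is good. Since $\rho_p(z_p)=0$, the length of $(z_p,\dots,z_b)$ is at least $\rho_b(z_b)$. Hence $e(L)\leq2\mu-\rho_b(z_b)$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}
\label{doubling}
If there is an $(n,R)$-strategy, then there is a $(2n,R+9\mu)$-strategy.
\end{lemma}

\begin{proof}
\setcounter{claim}{0}
Let $R':=R+9\mu$. We simulate two copies of the given strategy. The \defn{lower copy} runs throughout the game. The \defn{upper copy} starts in round $1$, and is sometimes replaced by a new one. We number the rounds of each copy as in the main game, and write $X_t^-$ and $X_t^+$ for the sets of centres they use in round $t$. The construction will ensure that these are disjoint subsets of $X_t$.

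Call an active round $t$ \defn{low} if $|X_{t-1}^-|<n$, and \defn{high} otherwise. In a high round, (R1) gives $|X_{t-1}^+|\leq|X_{t-1}|-|X_{t-1}^-|<n$. So we may declare low rounds active for the lower copy, and high rounds active for the upper copy. All other rounds are declared passive for the respective copy.

Every centre is created by one of the copies. A centre created by an upper copy becomes \defn{frozen} if it is still in use when that copy is replaced. Let $O_t$ be the set of centres in $X_t$ that were created by the lower copy or are frozen by the end of round $t$, with $O_0:=\emptyset$. Define the \defn{margin} in round $t$ to be
\[
Y_t:=\{v\in V(H):\dist(v,x)\leq R+8\mu\text{ for some }x\in O_{t-1}\}.
\]

Round $t$ is played as follows.
\begin{enumerate}
\item If the round is low, then freeze every centre $x\in X_{t-1}\setminus O_{t-1}$, and give it the permanent \defn{region}
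\[
\Omega(x):=\{v\in V(H):\dist(v,x)\leq R+3\mu\}\setminus Y_t.
\]
Then replace the upper copy by a new one.
\item Call $z\in W_t$ \defn{frozen} if $z\in\Omega(x)$ for some frozen centre $x\in X_{t-1}$. Serve $z$ by a nearest such centre.
\item Call a remaining vertex $z\in W_t$ \defn{lower} if the round is low or $z\in Y_t$, and \defn{upper} otherwise. Present the lower vertices to the lower copy and the upper vertices to the upper copy. A vertex served by its copy is served by the same centre in the main game.
\item Call a lower or upper vertex \defn{stray} if its copy does not serve it. Serve each stray lower vertex by a nearest centre in $O_{t-1}$. Serve each stray upper vertex by a nearest centre in $X_{t-1}$ if there is one within distance $R'$, and otherwise leave it unserved.
\end{enumerate}

A low round has no upper vertices and no stray vertices. In particular, every stray lower vertex lies in $Y_t$, so step 4 is well defined. A high round has no stray upper vertices. It follows that (R2) and (R3) hold, with radius $R'$. We also record two consequences of the construction.
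\begin{enumerate}[label=(O\arabic*)]
\item In round $t$, each frozen or lower vertex is served by a centre in $O_t$ within distance $R+8\mu$.
\item Each centre in $O_t$ was created no later than the last low round in $[1,t]$.
\end{enumerate}

It remains to prove~\eqref{goal}. For a trace $L=(z_a,\dots,z_b)$, we use the following notation. The type of $z_t$ always means its type in round $t$. Let $\rho(t):=\rho_t(z_t)$, taken in the main game, and let $\lambda(p,q)$ be the length of $(z_p,\dots,z_q)$. Let $\kappa_t$ be the least number of intervals, good for the whole trace $L$, that partition $[a,t]$. Put
\[
e(t):=\mu\kappa_t-\lambda(a,t)\quad\text{for }t\in[a,b],\qquad e(a-1):=0.
\]
Thus $e(b)=e(L)$. If $a\leq p<q\leq b$ and $[p+1,q]$ is good, then
\begin{equation}
\label{oneStep}
e(q)\leq e(p)+\mu-\lambda(p,q).
\end{equation}
Step 4 and (O1) give
\begin{equation}
\label{drift}
\rho(t)\leq\rho(t-1)+\dist(z_{t-1},z_t)
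\end{equation}
for $t\in(a,b]$ in each of two situations: when $z_t$ is stray and upper, and when $z_t$ is stray and lower while $z_{t-1}$ is not upper. (In the first situation, if the right side is less than $R'$, then $z_{t-1}$ is served and its centre is available to $z_t$.)

\begin{claim}
\label{claimOld}
Let $[p,q]\subseteq[a,b]$. If $z_q$ is frozen or lower and no round in $(p,q]$ is low, then $[p,q]$ is good.
\end{claim}

\begin{proofofclaim}
By (O1) and (O2), the centre serving $z_q$ lies in $X_p\cap X_q$.
\end{proofofclaim}

\begin{claim}
\label{claimCopy}
Let $a-1\leq p<q\leq b$, and suppose that $z_{p+1},\dots,z_q$ are all lower or all upper. Then $e(q)\leq e(p)+\mu$ if $z_q$ is stray, and $e(q)\leq e(p)+\mu+R-\rho(q)$ otherwise.
\end{claim}

\begin{proofofclaim}
Low rounds have no upper vertices, so in either case $(z_{p+1},\dots,z_q)$ is a trace in the game played by a single copy. We check that an interval $[p',q']$ that is good for this trace in that game is good for $L$. This is immediate if it is good because of a nearby centre. Otherwise, $(p',q']$ has no round that is active for the copy. For the lower copy, Claim~\ref{claimOld} applies. For the upper copy, $(p',q']$ has neither high nor low rounds, and hence no active round. The claim now follows from~\eqref{goal} for the copy.
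\end{proofofclaim}

\begin{claim}
\label{claimMain}
If $z_b$ is not a stray upper vertex, then $e(L)\leq R'-\rho(b)$.
\end{claim}

\begin{proofofclaim}
We use induction on $b-a$. For $t\in(a,b]$, we have
\[
e(L)\leq e(t-1)-\dist(z_{t-1},z_t)+e\big((z_t,\dots,z_b)\big).
\]
So, by induction, we may assume that
\begin{equation}
\label{slow}
\dist(z_{t-1},z_t)<e(t-1)\qquad\text{for every }t\in(a,b].
\end{equation}

Let $s$ be the first low round in $(a,b]$, or let $s:=b+1$ if there is none. Consider $t\in[a,s)$. If $z_t$ is frozen or lower, then $[a,t]$ is good by Claim~\ref{claimOld}. If $z_t$ is upper, then apply Claim~\ref{claimCopy} to the longest run of upper vertices ending at $z_t$. Together these give, for $t\in[a,s)$,
\begin{equation}
\label{initial}
e(t)\leq
\begin{cases}
\mu&\text{if $z_t$ is frozen or lower,}\\
2\mu&\text{if $z_t$ is upper and stray,}\\
R+2\mu-\rho(t)&\text{if $z_t$ is upper and not stray.}
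\end{cases}
\end{equation}
If $s=b+1$, then the claim follows from~\eqref{initial} and (O1). So assume that $s\leq b$. We prove the following two statements for $t\in[s,b]$, by induction on $t$. The second, with $t=b$, implies the claim.
\begin{enumerate}[label=(\roman*)]
\item The vertex $z_t$ is frozen or lower. If it is frozen, then its centre was frozen in round $s$ or earlier.
\item $e(t)\leq R+7\mu-\rho(t)$.
\end{enumerate}

We begin with (i). It holds for $t=s$, since round $s$ is low. Let $t>s$. The centre serving $z_{t-1}$ lies in $O_{t-1}$, by (i) for $t-1$ and (O1). By~\eqref{slow} and (ii) for $t-1$, it is within distance $R+7\mu$ of $z_t$. Hence $z_t\in Y_t$, so $z_t$ is not upper.

Suppose that $z_t$ is frozen, and that its centre $x$ was frozen in a round $r\in(s,t]$. Then $z_t\notin Y_r$. The centre serving $z_{r-1}$ lies in $O_{r-1}$, so
\[
\rho(r-1)+\lambda(r-1,t)>R+8\mu.
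\]
The interval $[r,t-1]$ is either empty or good, because of $x$. By~\eqref{oneStep} and (ii) for $r-1$,
\[
e(t-1)-\dist(z_{t-1},z_t)\leq e(r-1)+\mu-\lambda(r-1,t)\leq R+8\mu-\rho(r-1)-\lambda(r-1,t)<0.
\]
This contradicts~\eqref{slow}, and proves (i). Note that, by (i), the interval $[s,t]$ is good whenever $z_t$ is frozen.

For (ii), we distinguish two cases according to the value of $e(s-1)$.

\emph{Case 1: $e(s-1)\leq2\mu$.} If $z_t$ is frozen, then $[s,t]$ is good and $\rho(t)\leq R+3\mu$, so
\[
e(t)\leq3\mu\leq R+6\mu-\rho(t).
\]
If $z_t$ is lower and not stray, then let $p$ be the last round in $[s,t)$ with $z_p$ frozen, or let $p:=s-1$ if there is none. We have $e(p)\leq3\mu$, and $z_{p+1},\dots,z_t$ are lower by (i). So Claim~\ref{claimCopy} gives
\[
e(t)\leq R+4\mu-\rho(t).
\]
If $z_t$ is lower and stray, then let $p$ be the last round in $[s,t)$ with $z_p$ not stray. It exists because round $s$ is low. One of the previous two bounds applies to $p$. No round in $(p,t]$ is low, so $[p+1,t]$ is good by Claim~\ref{claimOld}. By~\eqref{oneStep} and~\eqref{drift},
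\[
e(t)\leq R+7\mu-\rho(p)-\lambda(p,t)\leq R+7\mu-\rho(t).
\]

\emph{Case 2: $e(s-1)>2\mu$.} By~\eqref{initial}, $z_{s-1}$ is upper and not stray, and $e(s-1)\leq R+2\mu-\rho(s-1)$. In particular, the centre serving $z_{s-1}$ is frozen in round $s$.

No vertex of $L$ lies in $Y_s$. Indeed, otherwise some centre in $O_{s-1}$ is within distance $R+8\mu$ of a vertex of $L$. By (O2), this centre lies in $X_a\cap X_{s-1}$. So $[a,s-1]$ is good and $e(s-1)\leq\mu$, contrary to the assumption of this case.

We show, as part of the induction, that $z_t$ is frozen, that its centre was frozen in round $s$, and that
\begin{equation}
\label{frozenDrift}
\rho(t)\leq\rho(s-1)+\lambda(s-1,t).
\end{equation}
These statements imply (ii), since $[s,t]$ is then good and
\begin{equation}
\label{frozenBound}
e(t)\leq e(s-1)+\mu-\lambda(s-1,t)\leq R+3\mu-\rho(t).
\end{equation}
Let $x$ be the centre serving $z_{t-1}$. Whether $t=s$ or $t>s$, the centre $x$ is frozen in round $s$ and $e(t-1)\leq R+3\mu-\rho(t-1)$. By~\eqref{slow}, $\dist(z_t,x)<R+3\mu$. Since $z_t\notin Y_s$, we have $z_t\in\Omega(x)$. Hence $z_t$ is frozen and $\rho(t)\leq\rho(t-1)+\dist(z_{t-1},z_t)$, which gives~\eqref{frozenDrift}. By (i), the centre serving $z_t$ was frozen no later than round $s$. If it was frozen earlier, then it lies in $O_{s-1}$, which would put $z_t$ in $Y_s$. So it was frozen in round $s$, as required.
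\end{proofofclaim}

By Claim~\ref{claimMain}, we need only verify~\eqref{goal} when $z_b$ is a stray upper vertex. Such vertices occur only in passive rounds. If every vertex of $L$ is stray and upper, then $e(L)\leq\mu$, which suffices. Otherwise, let $p$ be the last round in which $z_p$ is not a stray upper vertex. Applying Claim~\ref{claimMain} to $(z_a,\dots,z_p)$ gives $e(p)\leq R'-\rho(p)$. The interval $[p+1,b]$ is good, so~\eqref{oneStep} and~\eqref{drift} give
\[
e(L)\leq\mu+R'-\rho(p)-\lambda(p,b)\leq\mu+R'-\rho(b).
\]
Thus we have described a $(2n,R')$-strategy.
\end{proof}

We can now play the game along a tree-decomposition.

\begin{proof}[Proof of Theorem~\ref{compressing}]
\setcounter{claim}{0}
If $k=0$ or $\ell=0$, then take $A:=H$ and the partition into singletons. Otherwise, by treating components separately, we may assume that $H$ is connected. Set
\[
j:=\lceil\log_2(k+1)\rceil,\qquad\mu:=6\ell,\qquad R:=(9j+1)\mu,\qquad m:=54j+13,\qquad D:=R+(m+1)\ell.
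\]
By Lemmas~\ref{base} and~\ref{doubling}, there is a $(2^j,R)$-strategy.

Take a $T$-decomposition $(J_t:t\in V(T))$ of $H$ of width at most $k$, and root $T$. In the pathwidth case, take $T$ to be a path rooted at one end. Let $W_t$ be the intersection of $J_t$ with the bag of the parent of $t$, where $W_t:=\emptyset$ at the root. We may assume that $J_t\setminus W_t$ consists of a single vertex $v_t$, said to be \defn{introduced} at $t$. To arrange this, contract each node that introduces no vertex into its parent, and replace each node that introduces several vertices by a path introducing them one at a time. Now $|W_t|\leq k$, and each vertex $v$ is introduced at a unique node $t_v$.

Along every path starting at the root, play the strategy against the sets $W_t$, with every round active. This obeys (R1), since at most $k<2^j$ centres are used in any round. The response at a node depends only on the sets presented at its ancestors, so these plays agree where they overlap. We thus obtain a map $h_t$, defined on all of $W_t$, and its image $X_t$, for each node $t$. Centres created at different nodes are regarded as different.

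For each vertex $v$, take one further centre $\hat v$ located at $v$, and define
\[
B_t:=X_t\cup\{\hat v_t\}.
\]
Then $|B_t|\leq k+1$. By (R2), the nodes $t$ for which $B_t$ contains a given centre form a subtree of $T$.

We next subdivide $T$ so that centres are exchanged one at a time. Let $t$ be a node with parent $t'$. For $z\in W_t\subseteq J_{t'}$, define
\[
g(z):=
\begin{cases}
h_t(z)&\text{if }h_t(z)\in X_{t'},\\
h_{t'}(z)&\text{if }h_t(z)\notin X_{t'}\text{ and }z\in W_{t'},\\
\hat z&\text{if }h_t(z)\notin X_{t'}\text{ and }z=v_{t'}.
\end{cases}
\]
In each case, $g(z)\in B_{t'}$ and $\dist(z,g(z))\leq R$. Write $W_t=\{y_1,\dots,y_r\}$. Subdivide the edge $t't$ with $r$ new nodes, and give the $i$-th of these, counting from $t'$, the bag
\[
\{h_t(y_1),\dots,h_t(y_i)\}\cup\{g(y_i),\dots,g(y_r)\}.
\]
This has size at most $r+1\leq k+1$. A centre in $B_{t'}\cap B_t$ equals $h_t(y_i)=g(y_i)$ for some $i$, so it lies in all the new bags. A centre in $B_{t'}\setminus B_t$ lies in an initial segment of them, and a centre in $B_t\setminus B_{t'}$ lies in a final segment.

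Let $T^*$ be the resulting tree, and let $X$ be the set of all centres. For each $x\in X$, the nodes whose bags contain $x$ form a subtree $T_x$ of $T^*$. The intersection graph $A$ of these subtrees has a $T^*$-decomposition of width at most $k$. If $T$ is a path, then so is $T^*$. The construction also has the following property.
\begin{itemize}
\item[($*$)] If $t$ has parent $t'$ in $T$ and $z\in W_t$, then the edges of the path from $t'$ to $t$ in $T^*$ are covered by $T_{g(z)}$ and $T_{h_t(z)}$. Both of these centres are within distance $R$ of $z$.
\end{itemize}

\begin{claim}
\label{claimHyp}
The tree $T^*$, the subtrees $(T_x:x\in X)$ and the nodes $(t_v:v\in V(H))$ satisfy the hypotheses of Lemma~\ref{assign}.
\end{claim}

\begin{proofofclaim}
The centres $\hat v$ give (a). For (b), let $P$ be a shortest path from $u$ to $w$, of length at most $(m+1)\ell$. Let $t_0,\dots,t_n$ be the path in $T$ from $t_u\wedge t_w$ to $t_w$. We may assume that $n\geq1$.

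For $i\in[1,n]$, the vertex $w$ is introduced at a descendant of $t_i$ and $u$ is not. Let $z_i$ be the last vertex of $P$ that is not introduced at a descendant of $t_i$. Its successor on $P$ appears only in bags at descendants of $t_i$, so $z_i$ also appears in such a bag. Therefore $z_i\in W_{t_i}$. The vertices $z_1,\dots,z_n$ occur in this order along $P$, possibly with repetitions. So $L:=(z_1,\dots,z_n)$ is a trace of length at most $(m+1)\ell$ in the play leading to $t_w$. By~\eqref{goal},
\[
\kappa(L)\leq\frac{(m+1)\ell+\mu+R}{\mu}=\frac{m+1}{6}+9j+2=\frac m3.
\]

Partition $[1,n]$ into $\kappa(L)$ good intervals, and let $[p,q]$ be one of them. By ($*$), two subtrees cover the edges of $T^*$ between $t_{p-1}$ and $t_p$. Since every round is active, either $p=q$, or some centre within distance $R$ of a vertex of $L$ lies in $X_{t_p}\cap X_{t_q}$. In the latter case, its subtree covers the edges between $t_p$ and $t_q$. In total, at most $3\kappa(L)\leq m$ subtrees cover the edges between $t_0$ and $t_n$. Each corresponding centre is within distance $R$ of a vertex of $P$, and hence within distance $D$ of $u$.
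\end{proofofclaim}

Let $\pi$ be the map given by Lemma~\ref{assign}, and let $P_x:=\pi^{-1}(x)$ for each $x\in X$. By the definition of $A$, the partition $(P_x:x\in V(A))$ is $\ell$-compressing. Each part has weak diameter at most
\[
2\big(D+(m+1)\ell\big)=(324j+68)\ell\leq400j\ell,
\]
since $j\geq1$.
\end{proof}

\end{document}
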